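\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{subsection}

\newcommand\cu{\underline{C}}
\newcommand\bu{\underline{B}}
\newcommand\hw{\underline{Hw}}
\newcommand\hrt{\underline{Ht}}
\newcommand\obj{\operatorname{Obj}}
\newcommand\id{\operatorname{id}}
\newcommand\perf{\operatorname{Perf}}
\newcommand\prj{\operatorname{proj}}
\newcommand\Prj{\operatorname{Proj}}
\newcommand\fgm{\operatorname{mod}}
\newcommand\tor{\operatorname{Tor}}
\newcommand\ext{\operatorname{Ext}}
\newcommand\rhom{\operatorname{RHom}}
\newcommand\pd{\operatorname{pd}}
\newcommand\rh{\widehat{R}}
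\newcommand\kx{k\langle X\rangle}
\newcommand\ca{\mathcal{A}}
\newcommand\cb{\mathcal{B}}
\newcommand\cg{\mathcal{G}}
\newcommand\cs{\mathcal{S}}
\newcommand\cx{\mathcal{X}}
\newcommand\cy{\mathcal{Y}}

\begin{document}

\title{On bounded $t$-structures, objects without weights, and singular noetherian domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Biswas, Chen, Manali Rahul, Parker and Zheng asked whether a bounded $t$-structure on a triangulated category with a classical generator forces its singularity category to vanish. In particular, they asked whether a coherent ring is regular whenever its perfect complexes carry a bounded $t$-structure; this is the noncommutative form of the Antieau--Gepner--Heller conjecture. We answer both questions in the negative, and we do so with noetherian rings. Over any field we construct a two-sided noetherian domain of Krull dimension one that is neither left nor right regular, although its perfect complexes carry a bounded $t$-structure. Another domain of this sort is regular on exactly one side.

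We also prove that the corresponding statement for large projective modules is always true: for any ring $R$, the category $K^b(\Prj R)$ has a bounded $t$-structure if and only if $R$ is of finite global dimension. More generally, we remove the finitistic dimension hypothesis from the criterion of Chen, Chen and Zhang for the strongly bounded objects of a weakly approximable category. This follows from a Hurewicz-type theorem that produces objects {\it without weights} in the sense of Wildeshaus and Bondarko.
\end{abstract}

\noindent\textbf{\textit{2020 Mathematics Subject Classification.}} Primary 18G80, 16E35; Secondary 16E10, 16P40, 16K40.

\noindent\textbf{\textit{Key words and phrases.}} Bounded $t$-structure, weight structure, killing weights, perfect complex, singularity category, regular ring, noetherian domain, free field.

\tableofcontents

\section*{Introduction}

On a regular noetherian scheme every bounded complex of coherent sheaves is perfect; hence perfect complexes carry a bounded $t$-structure. Antieau, Gepner and Heller conjectured that the converse holds for finite-dimensional noetherian schemes (Conjecture 1.5 of \cite{agh}). This was proved by Smith \cite{smith} in the affine case and by Neeman \cite{neeman} in general.

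The most general extension of Neeman's theorem that we know of is Theorem 1.5 of \cite{bcmpz}. It says that a bounded $t$-structure on an essentially small triangulated category forces its singularity category to vanish, provided that the opposite category has finite {\it finitistic dimension}. In particular, a right coherent ring $R$ of finite left finitistic dimension is right regular whenever $\perf(R)$ has a bounded $t$-structure (Corollary 1.9 of ibid.). In \S1.2 of ibid. the authors asked whether the finiteness hypothesis can be dropped.\footnote{They work with left modules and we work with right ones; to compare, replace $R$ by $R^{op}$. For a right coherent $R$ their singularity category of $\perf(R)$ is the usual quotient $D^b(\fgm R)/\perf(R)$, so Question 2 is a special case of Question 1.}

\smallskip
{\bf Question 1.} If an essentially small triangulated category has a classical generator and a bounded $t$-structure, is its singularity category trivial?

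{\bf Question 2.} If $R$ is right coherent and $\perf(R)$ has a bounded $t$-structure, is $R$ right regular?
\smallskip

We prove that both answers are negative. {\it Over any field there exists a left and right noetherian domain $R$ of Krull dimension one such that $\perf(R)$ has a bounded $t$-structure, whereas $R$ is neither left nor right regular} (Theorem \ref{tmain}). Thus Smith's theorem fails for noncommutative rings even if its other two hypotheses, noetherianity and finite Krull dimension, are kept. The same construction gives {\it a two-sided noetherian domain that is left regular and is not right regular}. We know of no earlier example of this asymmetry; recall that the left and right global dimensions of a noetherian ring coincide.

The problem also has a ``large'' version. Chen, Chen and Zhang \cite{ccz} recently considered the category of {\it strongly bounded} objects of a weakly approximable category; for $D(R)$ this is $K^b(\Prj R)$. They proved that it has a bounded $t$-structure only if it equals the category of bounded objects, assuming the finiteness of a {\it strong finitistic dimension}. Here the outcome is the opposite one: we show that no such assumption is needed. In particular, {\it for an arbitrary ring $R$ the category $K^b(\Prj R)$ has a bounded $t$-structure if and only if $R$ has finite right global dimension} (Corollary \ref{clarge}).

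For the large version we use Bondarko's paper \cite{bkw}, where these questions are not considered. Its key idea is to express the absence of a weight in an object by saying that the identity morphism {\it kills} this weight. This condition can be checked one weight at a time, on a bounded piece of the object or by means of pure functors, and yet it gives canonical decompositions of the whole object. We use it to prove that a gap in the ``homotopy groups'' of an object forces a gap in its weights, as soon as there is a bounded $t$-structure whose heart has uniformly bounded weights. In the presence of coproducts this uniformity is automatic, and we obtain the positive result. Without coproducts it can fail: our counterexamples are rings with infinitely many simple modules whose weights are finite but unbounded. We construct such rings by embedding Cohn's free field densely into a ring of ``ad\`eles'' of an infinite quiver. This construction is the second ingredient of the paper, and it does not depend on weights.

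The paper is organized as follows.

In \S\ref{sold} we fix the notation and state the results of \cite{bkw} that we need.

In \S\ref{sgaps} we give two criteria for an object to be without a given weight, and we settle the large version of the problem.

In \S\ref{srings} we attach a noetherian domain to any countable locally finite quiver.

In \S\ref{sex} we apply this construction to infinite linear quivers and answer Questions 1 and 2.

\section{Weight structures and killing weights: reminder}\label{sold}

Our conventions are listed in \S\ref{snot}. In \S\ref{sws} we recall weight structures and objects without weights. Nothing in this section is new.

\subsection{Notation and conventions}\label{snot}

\begin{itemize}
\item $\cu$ always denotes a triangulated category. For classes $\cx,\cy\subset\obj\cu$ we write $\cx\perp\cy$ if all morphisms from elements of $\cx$ to elements of $\cy$ vanish.

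\item $\cx*\cy$ is the class of those $M$ that fit into a distinguished triangle $X\to M\to Y\to X[1]$ with $X\in\cx$ and $Y\in\cy$. This operation is associative. The {\it extension-closure} of $\cx$ is the smallest class $\cy\supset\cx\cup\{0\}$ such that $\cy*\cy\subset\cy$.

\item Complexes and $t$-structures are indexed homologically. So, a $t$-structure is a pair of isomorphism-closed classes $\cu_{t\ge0},\cu_{t\le0}$ such that their shifts $\cu_{t\ge i}=\cu_{t\ge0}[i]$ and $\cu_{t\le i}=\cu_{t\le0}[i]$ satisfy $\cu_{t\ge1}\subset\cu_{t\ge0}$, $\cu_{t\le0}\subset\cu_{t\le1}$, $\cu_{t\ge1}\perp\cu_{t\le0}$, and $\obj\cu=\cu_{t\ge1}*\cu_{t\le0}$.

We write $\hrt$ for the heart, $\tau_{\ge i}$ and $\tau_{\le i}$ for the truncations, and $H^t_i:\cu\to\hrt$ for the homology functors. The $t$-structure is {\it bounded} if each object lies in $\cu_{t\ge-n}\cap\cu_{t\le n}$ for some $n$.

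\item Rings are unital, and modules are right modules unless stated otherwise. We write $\Prj R$, $\prj R$, and $\fgm R$ for the categories of projective, finitely generated projective, and finitely presented modules. A right coherent ring is {\it right regular} if all objects of $\fgm R$ have finite projective dimension.

\item $\perf(R)\subset D(R)$ is the essential image of $K^b(\prj R)$. The functor $(-)^*=\rhom_R(-,R)$ is an exact duality between $\perf(R)$ and $\perf(R^{op})$; we use the same symbol for its inverse.

\item We will use the following standard facts (see \cite{gw}). A two-sided noetherian domain satisfies both Ore conditions, and its division ring of fractions is flat over it on both sides. A module is {\it torsion} if its tensor product with this division ring is zero.
\end{itemize}

\subsection{Weight structures and objects without weights}\label{sws}

\begin{defi}\label{dws}
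1. A {\it weight structure} $w$ on $\cu$ is a pair of retraction-closed classes $\cu_{w\le0},\cu_{w\ge0}$ whose shifts $\cu_{w\le i}=\cu_{w\le0}[i]$ and $\cu_{w\ge i}=\cu_{w\ge0}[i]$ satisfy $\cu_{w\le0}\subset\cu_{w\le1}$, $\cu_{w\ge1}\subset\cu_{w\ge0}$, $\cu_{w\le0}\perp\cu_{w\ge1}$, and $\obj\cu=\cu_{w\le0}*\cu_{w\ge1}$.

We write $w_{\le n}M\to M\to w_{\ge n+1}M$ for any triangle exhibiting $M$ as an element of $\cu_{w\le n}*\cu_{w\ge n+1}$.

2. We set $\cu_{[m,n]}=\cu_{w\ge m}\cap\cu_{w\le n}$ and $\cu_{w=n}=\cu_{[n,n]}$. The {\it heart} $\hw$ is the full subcategory on $\cu_{w=0}$, and $\cu^b$ is the full subcategory on $\cup_{n\ge 0}\cu_{[-n,n]}$.

An object is {\it $w$-bounded below} if it lies in $\cu_{w\ge n}$ for some $n$, and is {\it left $w$-degenerate} if it lies in $\cu_{w\ge n}$ for all $n$.

3. A morphism $g:M\to N$ {\it kills weight $n$} if every composition $U\to M\stackrel{g}{\to}N\to V$ with $U\in\cu_{w\le n}$ and $V\in\cu_{w\ge n}$ is zero. An object $M$ is {\it without weight $n$} if $\id_M$ kills weight $n$.
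\end{defi}

By orthogonality, in part 3 it suffices to test the single composition $w_{\le n}M\to M\to N\to w_{\ge n}N$. So this is Definition 2.1.2 of \cite{bkw}.

For an idempotent complete additive category $\bu$, the homotopy category $K(\bu)$ carries the {\it stupid} weight structure. Here $K(\bu)_{w\le0}$ (resp. $K(\bu)_{w\ge0}$) consists of complexes homotopy equivalent to ones concentrated in homological degrees $\le0$ (resp. $\ge0$), and the heart is equivalent to $\bu$.

\begin{pr}\label{pold}
Let $w$ be a weight structure on $\cu$, $M\in\obj\cu$, and $m\le n$.
\begin{enumerate}
\item\label{iort} $\cu_{w\le0}$ and $\cu_{w\ge0}$ are closed under extensions, and $\cu_{w\le0}$ is closed under all coproducts that exist in $\cu$.

\item\label{itr} If $M\in\cu_{w\ge m}$ then $w_{\le n}M\in\cu_{[m,n]}$; if $M\in\cu_{w\le n}$ then $w_{\ge m}M\in\cu_{[m,n]}$. Consequently, $\cu_{[m,n]}$ is the extension-closure of $\cup_{m\le i\le n}\cu_{w=i}$, and $\cu^b$ is a triangulated subcategory containing all weight truncations of its objects.

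\item\label{iwild} If $\hw$ is idempotent complete then $M$ is without weight $n$ if and only if $M\in\cu_{w\le n-1}*\cu_{w\ge n+1}$.

\item\label{ideg} If $\hw$ is idempotent complete and $M$ is without weight $i$ for all $i>n$, then there is a distinguished triangle $X\to M\to Y\to X[1]$ with $X\in\cu_{w\le n}$ and $Y$ left $w$-degenerate.

\item\label{ipure} A complex $P\in\obj K(\bu)$ is without weight $n$ if and only if $H_n(\Phi(P))=0$ for every additive functor $\Phi$ from $\bu$ into abelian groups.
\end{enumerate}
\end{pr}
\begin{proof}
All references are to \cite{bkw}. For assertions \ref{iort} and \ref{itr} see Proposition 1.2.4; these facts go back to \cite{bws}. Assertion \ref{iwild} is Theorem 2.2.1(9,10); decompositions of this type were introduced by Wildeshaus \cite{wild}. Assertion \ref{ideg} is the combination of Theorems 3.1.3(I) and 2.3.4(II.2). Assertion \ref{ipure} is the dual of Proposition 2.4.4(I), applied to $\id_P$.
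\end{proof}

\section{On gaps in homotopy and gaps in weights}\label{sgaps}

In \S\ref{stest} we note that the absence of a weight in a complex of projective modules can be detected by a small family of modules.

In \S\ref{shur} we prove a Hurewicz-type statement for weighted categories that also carry a bounded $t$-structure. In \S\ref{slarge} we show that its hypotheses always hold in the presence of coproducts.

\subsection{Detecting weights by means of modules}\label{stest}

\begin{lem}\label{ltest}
Let $R$ be a ring. Let $\cs$ be a class of left $R$-modules such that each cyclic left module has a finite filtration with factors isomorphic to elements of $\cs\cup\{R\}$.

1. A complex $P\in\obj K(\prj R)$ is without weight $n$ if and only if $H_n(P)=0$ and $H_n(P\otimes_RS)=0$ for all $S\in\cs$.

2. Assume that $R$ is right noetherian, $M$ is a finitely generated module, $n\ge1$, and $\tor_n^R(M,S)=0$ for all $S\in\cs$. Then $\pd M<n$.
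\end{lem}
\begin{proof}
1. Each additive functor from $\prj R$ into abelian groups has the form $-\otimes_RN$ for a left module $N$. The functor $N\mapsto H_n(P\otimes_RN)$ is half exact and respects filtered colimits. Hence if it vanishes on $\cs\cup\{R\}$ then it vanishes on cyclic modules, on finitely generated modules, and so on all modules. It remains to apply Proposition \ref{pold}(\ref{ipure}).

2. Let $P$ be a resolution of $M$ by objects of $\prj R$. By assertion 1 and Proposition \ref{pold}(\ref{iwild}), there is a triangle $X\to P\to Y\to X[1]$ with $X$ concentrated in degrees $\le n-1$ and $Y$ concentrated in degrees $\ge n+1$. For $i\ge n+1$ we have $H_i(P)=0=H_{i-1}(X)$. Thus $Y$ is an acyclic bounded below complex of projectives, and so it is contractible. Hence $P\cong X$ and $\ext^n_R(M,-)=0$.
\end{proof}

\begin{rema}
Part 2 can also be deduced from the classical fact that finitely presented flat modules are projective.
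\end{rema}

\subsection{A Hurewicz-type statement}\label{shur}

One may think of morphisms from elements of $\cu_{w=i}$ into $M$ as the $i$th homotopy of $M$.

\begin{pr}\label{phur}
Let $w$ be a weight structure on $\cu$, and let $t$ be a bounded $t$-structure on $\cu^b$. Assume that $\cu_{w=0}\subset\cu^b_{t\ge-c}\cap\cu^b_{t\le c}$ for some $c\ge0$.

1. For $X\in\obj\cu^b$ and any integer $j$, the morphisms $w_{\le j+c+1}X\to X$ and $X\to w_{\ge j-c-1}X$ induce isomorphisms on $H_j^t$.

2. Each object of $\hrt$ is isomorphic to $H_0^t(W)$ for some $W\in\cu_{[-c-1,c+1]}$.

3. Suppose in addition that $\obj\hrt\subset\cu_{[-c,c]}$. Let $M\in\obj\cu$ be $w$-bounded below, and let $\cu_{w=i}\perp M$ whenever $|i-n|\le2c+1$. Then $M$ is without weight $n$.
\end{pr}
\begin{proof}
1. By Proposition \ref{pold}(\ref{itr}), the cone $w_{\ge j+c+2}X$ of the first morphism lies in $\cu^b_{t\ge j+2}$, and the fibre $w_{\le j-c-2}X$ of the second one lies in $\cu^b_{t\le j-2}$. Now use the long exact homology sequences.

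2. For $X\in\obj\hrt$ take $W=w_{\ge-c-1}(w_{\le c+1}X)$ and apply assertion 1 twice.

3. We can assume $n=0$. Put $d=2c+1$ and $W=w_{\le d+1}M$; this is an object of $\cu^b$. The fibre of $W\to M$ lies in $\cu_{w\ge d+1}$. Hence $\cu_{w=i}\perp W$ for $|i|\le d$, and so $\cu_{[-d,d]}\perp W$.

We claim that $H_j^t(W)=0$ for $|j|\le c$. Since $t$ is bounded, $\tau_{\ge j}W$ belongs to the extension-closure of $\cup_{i\ge j}\obj\hrt[i]$; hence it lies in $\cu_{w\ge j-c}$. Therefore
$$W'=w_{\le j+c+1}(\tau_{\ge j}W)\in\cu_{[j-c,\,j+c+1]}\subset\cu_{[-d,d]}.$$
So the composition $W'\to\tau_{\ge j}W\to W$ is zero. By assertion 1 it induces an isomorphism on $H_j^t$, and the claim follows.

Now consider the triangle $\tau_{\ge c+1}W\to W\to\tau_{\le c}W$. Its first term lies in $\cu_{w\ge1}$. By the claim, the $t$-homology of its third term is concentrated in degrees $\le-c-1$; so this term lies in $\cu_{w\le-1}$. By orthogonality the triangle splits. It follows that every composition $U\to W\to V$ with $U\in\cu_{w\le0}$ and $V\in\cu_{w\ge0}$ is zero. In particular, the morphism $W\to M$ kills weight $0$.

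Lastly, any morphism $U\to M$ with $U\in\cu_{w\le0}$ factors through $W$, since $U\perp w_{\ge d+2}M$. Thus $\id_M$ kills weight $0$ as well.
\end{proof}

\subsection{The case of categories with coproducts}\label{slarge}

\begin{theo}\label{tlarge}
Assume that $\cu$ has countable coproducts, $w$ is a weight structure on it, and $\cu_{w\ge0}$ is closed under countable coproducts. Let $t$ be any bounded $t$-structure on $\cu^b$.

1. There exists $c\ge 0$ such that $\cu_{w=0}\subset\cu^b_{t\ge-c}\cap\cu^b_{t\le c}$ and $\obj\hrt\subset\cu_{[-c,c]}$.

2. Let $M$ be $w$-bounded below and $\cu_{w=i}\perp M$ for $i\gg0$. Then there is a distinguished triangle $X\to M\to Y\to X[1]$ with $X\in\obj\cu^b$ and $Y$ left $w$-degenerate.
\end{theo}
\begin{proof}
1. Each class $\cu_{[m,n]}$ is closed under countable coproducts. If the first inclusion failed for all $c$, we could choose $P_m\in\cu_{w=0}$ outside $\cu^b_{t\ge-m}\cap\cu^b_{t\le m}$ for each $m\ge 0$. This is impossible, since all $P_m$ are retracts of the $t$-bounded object $\coprod P_m$. So the first inclusion holds for some $c_0$.

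Similarly, suppose that there exist $X_m\in\obj\hrt\setminus\cu_{[-m,m]}$ for all $m\ge 0$. By Proposition \ref{phur}(2), $X_m\cong H_0^t(W_m)$ with $W_m\in\cu_{[-c_0-1,c_0+1]}$. Then $\coprod W_m$ is an object of $\cu^b$, and all $X_m$ are retracts of the single object $H_0^t(\coprod W_m)$ of $\cu^b$. This is a contradiction. So the second inclusion holds for some $c_1$, and we take $c=\max(c_0,c_1)$.

2. By assertion 1 and Proposition \ref{phur}(3), $M$ is without weight $i$ for all $i\gg0$. The category $\cu$ is idempotent complete by Proposition 1.6.8 of \cite{neebook}; hence $\hw$ also is. So Proposition \ref{pold}(\ref{ideg}) gives a triangle with $Y$ left $w$-degenerate and $X\in\cu_{w\le n}$ for some $n$. Since $M$ and $Y[-1]$ are $w$-bounded below, $X$ is so too.
\end{proof}

We now recall the setting of \cite[\S1, \S2.1]{ccz}; these definitions are due to Neeman. Let $\cu$ have small coproducts and a compact generator $G$. Let $s$ be the $t$-structure generated by $G$; so $\cu_{s\le0}$ consists of those $M$ with $G[i]\perp M$ for all $i>0$. Write $\langle G\rangle_{[m,n]}$ for the closure of $\{G[i]:\ m\le i\le n\}$ under coproducts, extensions, and retracts. The category $\cu$ is {\it weakly approximable} if for some $a>0$ we have
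\begin{equation}\label{eappr}
G[-a]\perp\cu_{s\ge0}\qquad\text{and}\qquad\cu_{s\ge0}\subset\langle G\rangle_{[-a,a]}*\cu_{s\ge1}.
\end{equation}
The category $\cu^{sb}$ of {\it strongly bounded} objects is the full subcategory on $\cup_{n\ge0}\langle G\rangle_{[-n,n]}$.

\begin{coro}\label{clarge}
1. Let $\cu$ be weakly approximable. Then $\cu^{sb}$ has a bounded $t$-structure if and only if it equals the category of $s$-bounded objects.

2. Let $R$ be any ring. Then $K^b(\Prj R)$ has a bounded $t$-structure if and only if $R$ has finite right global dimension.
\end{coro}
\begin{proof}
1. The ``if'' implication is obvious.

Since $G$ is compact, the main result of \cite{pauk} gives a weight structure $w$ on $\cu$ with $\cu_{w\ge0}=\{M:\ G[i]\perp M\text{ for all }i<0\}$. This class is closed under coproducts. Left $w$-degenerate objects are zero since $G$ is a generator. The first condition in (\ref{eappr}) gives $\cu_{s\ge0}\subset\cu_{w\ge-a}$.

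We check that $\cu_{w\ge0}\subset\cu_{s\ge-a}$. Let $M\in\cu_{w\ge0}$ and $j<-a$. By (\ref{eappr}), there is a morphism from some $E\in\langle G\rangle_{[j-a,j+a]}$ to the $s$-truncation $\tau_{\ge j}M$ whose cone lies in $\cu_{s\ge j+1}$. The composition $E\to M$ is epimorphic on $H_j^s$, and it is zero since $j+a<0$. Thus $H^s_j(M)=0$ for all $j<-a$. Hence $\tau_{\le-a-1}M$ lies in $\cap_n\cu_{s\le n}$, and this class is zero.

Next we check that $\cu^{sb}=\cu^b$. We have $G\in\cu_{[-a,0]}$, whence $\cu^{sb}\subset\cu^b$. Conversely, let $M\in\cu_{[m,n]}\subset\cu_{s\ge m-a}$. Iterating (\ref{eappr}) we obtain a triangle $E\to M\to M'$ with $E\in\obj\cu^{sb}$ and $M'\in\cu_{s\ge n+a+1}\subset\cu_{w\ge n+1}$. Then $M\perp M'$; so $M$ is a retract of $E$.

Now let $\cu^{sb}$ have a bounded $t$-structure. For each object $X$ of $\cu^{sb}$ we then have $G[i]\perp X$ for $i\gg0$; hence $X$ is $s$-bounded. Conversely, an $s$-bounded object $M$ is $w$-bounded below, and $\cu_{w=i}\perp M$ for $i\gg0$ since $\cu_{w=i}\subset\cu_{s\ge i-a}$. So $M\in\obj\cu^b$ by Theorem \ref{tlarge}(2).

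2. Take $\cu=D(R)$ and $G=R$; then $\cu^{sb}$ is the essential image of $K^b(\Prj R)$. It contains all bounded complexes exactly when each module has finite projective dimension. By taking direct sums, this is equivalent to the finiteness of the global dimension.
\end{proof}

\begin{rema}\label{rlarge}
1. Part 1 of the corollary was proved in Theorem 1.4(2) of \cite{ccz} for categories with a bounded generator and of finite strong finitistic dimension; under these assumptions loc. cit. also treats intermediate subcategories. Part 2 was obtained for Gorenstein Artin algebras in Corollary 1.5(1) of ibid. The strategy of comparing a given $t$-structure with a standard one is Neeman's \cite{neeman}. The relation of approximability to weight structures was studied in \cite{bvos}.

2. Let $R$ be right noetherian, let $t$ be a bounded $t$-structure on $\perf(R)$, and take $\cu=K(\prj R)$. The first hypothesis of Proposition \ref{phur} holds, since $\hw$ consists of retracts of the modules $R^n$. If the weights of $\hrt$ are uniformly bounded, then part 3 of the proposition applies to resolutions of finitely generated modules. In this case $R$ is right regular, by the proof of Lemma \ref{ltest}(2).

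So in a counterexample to Question 2, complexes of a fixed length must have $t$-homology of finite but unbounded weights. This is what we are going to arrange.
\end{rema}

\section{Noetherian domains with prescribed completions}\label{srings}

In \S\ref{sadeles} we attach to a quiver a complete ring $\rh$ and a ring of ``ad\`eles'' $A\supset\rh$.

In \S\ref{sdense} we find a dense division subring $Q\subset A$. We prove that $Q\cap\rh$ is a noetherian domain, and that the homological algebra of its simple modules can be computed over $\rh$.

\subsection{The rings attached to a quiver}\label{sadeles}

We fix a field $k$ and a set $X$ of cardinality $\kappa=\max(|k|,\aleph_0)$. We need the following theorem of Cohn.

\begin{pr}\label{pcohn}
There exists a division $k$-algebra $D$ that contains the free algebra $\kx$, is generated by it as a division ring, and has the following property. A $k$-algebra homomorphism $\kx\to B$ extends to $D$ whenever it makes invertible each square matrix over $\kx$ that is invertible over $D$.
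\end{pr}
\begin{proof}
The free algebra is a fir; hence its universal localization at the set of all full matrices is a division ring (the {\it free field}). See \S4.5 of \cite{cohn}.
\end{proof}

Note that $|D|=\kappa$. Let $z$ be a central variable. We put $O=D[[z]]$ and $K=D((z))$; the latter is a division ring.

Let $\Gamma$ be a non-empty countable quiver with vertex set $V$ and arrow set $E$. We assume that it is {\it locally finite}, i.e., that each vertex is incident to finitely many arrows. A subquiver is required to contain both ends of each of its arrows.

\begin{defi}\label{dadeles}
1. For a ring $B$ let $B\{\Gamma\}$ be the group of all families $x=(x_b)_{b\in V\sqcup E}$ of elements of $B$, with the product
$$(xy)_v=x_vy_v\ \text{ for }v\in V,\qquad(xy)_\alpha=x_uy_\alpha+x_\alpha y_v\ \text{ for an arrow }\alpha:u\to v.$$
This is a ring; it is a split square-zero extension of $\prod_VB$ by $\prod_EB$. We write $e_v$ (resp. $\alpha$) for the family whose only non-zero entry is $1$ at the vertex $v$ (resp. at the arrow $\alpha$).

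2. We put $\rh=O\{\Gamma\}$ and
$$A=\{x\in K\{\Gamma\}:\ x_b\in O\text{ for all but finitely many }b\}.$$

3. For a finite subquiver $F$ and $N\ge1$ we put
$$U(F,N)=\{x\in\rh:\ x_b\in z^NO\text{ for all }b\in F\}.$$
The cosets of these subgroups form a basis of a Hausdorff topology on $A$, and $\rh$ is open in it.

4. For $v\in V$ the homomorphism $\rh\to D$, $x\mapsto x_v(0)$, makes $D$ into a simple right $\rh$-module $S_v$ and into a simple left $\rh$-module $S'_v$.
\end{defi}

\begin{lem}\label{ladeles}
1. $A$ is a $k$-subalgebra of $K\{\Gamma\}$.

2. $U(F,N)$ is a two-sided ideal of $\rh$. The quotient ring is left and right artinian, and its simple modules are the $S_v$ and $S_v'$ for the vertices $v$ of $F$.

3. For each $a\in A$ there exists $U=U(F,N)$ such that $aU\subset\rh$ and $Ua\subset\rh$.

4. Let $W$ be a square matrix over $A$. Assume that its component $W_v$ is invertible over $K$ for all $v\in V$, and is invertible over $O$ for all but finitely many $v$. Then $W$ is invertible over $A$.
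\end{lem}
\begin{proof}
For $a\in A$ choose a finite subquiver $F_a$ that contains all $b$ with $a_b\notin O$, as well as all arrows incident to a vertex $v$ with $a_v\notin O$. This is possible since $\Gamma$ is locally finite. For $b\notin F_a$ the formulas for $(ay)_b$ and $(ya)_b$ involve only those entries of $a$ that lie in $O$.

1. If $a,a'\in A$ then $(aa')_b\in O$ for $b\notin F_a\cup F_{a'}$.

2. $U(F,N)$ is the kernel of the surjective homomorphism $\rh\to(O/z^NO)\{F\}$, and the target is finite-dimensional over $D$ on both sides. The ideal of the target generated by $z$ and the arrows is nilpotent. The quotient by this ideal is the product of copies of $D$ indexed by the vertices of $F$.

3. Take $F=F_a$ and $N\ge 1$ such that $z^Na\in\rh$; let $y\in U(F,N)$. For $b\notin F$ the entries $(ay)_b$ and $(ya)_b$ lie in $O$ by the choice of $F_a$. For $b\in F$ they lie in $O$ since all the entries of $y$ that are involved belong to $z^NO$.

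4. The matrices $W_v^{-1}$, along with zeros at the arrows, form a matrix over $A$. It is inverse to $W$ modulo the square-zero ideal of families vanishing at all vertices. Hence $W$ is invertible.
\end{proof}

\subsection{Dense division subrings and their intersections with $\rh$}\label{sdense}

\begin{pr}\label{pdense}
The ring $A$ contains a dense division $k$-subalgebra $Q$.
\end{pr}
\begin{proof}
The idea is to prescribe the images of the free generators near $z=0$ while keeping them unchanged at $z=1$.

Consider the triples $(a,F,N)$, where $F$ is a finite subquiver, $N\ge1$, and $a\in A$ satisfies $a_b\in D[z,z^{-1}]$ for $b\in F$ and $a_b=0$ for $b\notin F$. Each non-empty open subset of $A$ contains $a+U(F,N)$ for some such triple. There are $\kappa$ triples; so we can fix a surjection from $X$ onto the set of them.

Let $x\in X$ correspond to $(a,F,N)$. Choose $m$ such that $z^m(x-a_v)\in z^NO$ for all vertices $v$ of $F$; here $x$ is regarded as an element of $D$. Define $\varphi(x)\in A$ by
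$$\varphi(x)_b=\begin{cases}a_b+z^m(x-a_b)&\text{if $b$ is a vertex of $F$,}\\ x&\text{if $b$ is a vertex outside $F$,}\\ a_b&\text{if $b$ is an arrow.}\end{cases}$$
Then $\varphi(x)\in a+U(F,N)$. Hence the resulting $k$-algebra homomorphism $\varphi:\kx\to A$ has dense image. For each vertex $v$, its component $\varphi_v$ is a homomorphism $\kx\to D[z,z^{-1}]$. The composition of $\varphi_v$ with the evaluation at $z=1$ is the inclusion $\kx\subset D$.

Let $W$ be a square matrix over $\kx$ that is invertible over $D$. We verify the assumptions of Lemma \ref{ladeles}(4) for $\varphi(W)$.

The matrix $W$ involves finitely many generators. If $v$ lies outside the finite subquivers attached to them then $\varphi_v(W)=W$, and this matrix is invertible over $D\subset O$.

Now let $v$ be arbitrary, and suppose that $\varphi_v(W)$ is not invertible over $K$. The ring $D[z,z^{-1}]$ is a noetherian domain, and its division ring of fractions embeds into $K$. So $\varphi_v(W)$ is singular over this division ring. Clearing denominators we obtain a non-zero column $u$ over $D[z,z^{-1}]$ with $\varphi_v(W)u=0$. After dividing $u$ by a power of the central element $z-1$ we can assume $u(1)\neq0$. Evaluating at $z=1$ gives $Wu(1)=0$, and this contradicts the invertibility of $W$.

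Thus $\varphi(W)$ is invertible over $A$. By Proposition \ref{pcohn}, $\varphi$ extends to a homomorphism $D\to A$. Its image $Q$ is a dense division subalgebra.
\end{proof}

\begin{theo}\label{tring}
Let $Q$ be as in Proposition \ref{pdense}, and put $R=R(\Gamma)=Q\cap\rh$.

1. $R$ is a left and right noetherian domain and is not a division ring. Its division ring of fractions is $Q$. The quotient of $R$ by any non-zero one-sided ideal has finite length; so $R$ has left and right Krull dimension one.

2. The simple right (resp. left) $R$-modules are the $S_v$ (resp. the $S'_v$) for $v\in V$, and they are pairwise non-isomorphic.

3. There is an isomorphism of $R$-bimodules $\rh/R\cong A/Q$, and $\rh$ is flat over $R$ on both sides.

4. For any $v\in V$, left $\rh$-module $N'$, and right $\rh$-module $N$ we have
$$\tor_*^R(S_v,N')\cong\tor_*^{\rh}(S_v,N')\qquad\text{and}\qquad\ext^*_R(S_v,N)\cong\ext^*_{\rh}(S_v,N).$$
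\end{theo}
\begin{proof}
1, 2. We treat right modules; the argument for left ones is the same.

$R$ is a domain since it is a subring of $Q$. It is dense in $\rh$ since $\rh$ is open in $A$. Hence
\begin{equation}\label{equot}
R/(R\cap U)\cong\rh/U\quad\text{for each }U=U(F,N).
\end{equation}
It follows that the $S_v$ are simple and pairwise non-isomorphic over $R$. Moreover, $R\cap U\neq0$, because the set $U\setminus\{0\}$ is open and non-empty. For a non-empty $F$ this ideal is proper; so $R$ is not a division ring.

Let $0\neq c\in R$. By Lemma \ref{ladeles}(3), there is $U$ with $c^{-1}U\subset\rh$. Then $c^{-1}(R\cap U)\subset Q\cap\rh=R$, that is, $R\cap U\subset cR$. By (\ref{equot}) and Lemma \ref{ladeles}(2), $R/cR$ has finite length, and its composition factors are among the $S_v$. The same is then true for the quotient by any non-zero right ideal. Hence $R$ is right noetherian and has no other simple modules.

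For $q\in Q$ choose $U$ with $qU\subset\rh$ and a non-zero $c\in R\cap U$. Then $qc\in R$ and $q=(qc)c^{-1}$. So $Q$ is the division ring of fractions of $R$.

3. Density gives $A=Q+\rh$, whence $\rh/R\cong A/Q$. The latter is a $Q$-vector space on each side; so it is flat over $R$ on each side. Hence $\rh$ is an extension of flat modules.

4. The module $S_v$ is torsion; so $S_v\otimes^L_R(A/Q)=0$. By assertion 3, the map $S_v\to S_v\otimes_R\rh$ is bijective. Its inverse is the multiplication map, and this map is $\rh$-linear. Thus $-\otimes_R\rh$ converts a projective resolution of $S_v$ over $R$ into one over $\rh$. Both formulas follow.
\end{proof}

\begin{rema}
Intersecting a field with a complete ring is a well-known way to produce commutative noetherian domains with bad completions; see \cite{fr}, \cite{lech}, and \cite{heit}. Our theorem is a noncommutative version of this idea, with infinitely many maximal ideals allowed. Noncommutativity of $Q$ is essential: if $\Gamma$ has an arrow between two distinct vertices then no commutative subring of $A$ is dense.
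\end{rema}

\section{On singular rings with bounded $t$-structures}\label{sex}

In \S\ref{ssimple} we specialize to linear quivers and find out which simple modules are perfect.

In \S\ref{smain} we construct the $t$-structures and prove the main theorem.

In \S\ref{ssing} we describe the singularity category of the simpler of our two examples.

\subsection{The weights of simple modules}\label{ssimple}

Let $\Gamma_+$ be the quiver
$$0\stackrel{\alpha_0}{\longrightarrow}1\stackrel{\alpha_1}{\longrightarrow}2\stackrel{\alpha_2}{\longrightarrow}\cdots,$$
and let $\Gamma_-$ be a disjoint copy of it with all arrows reversed. We put
$$R_1=R(\Gamma_+)\qquad\text{and}\qquad R_2=R(\Gamma_+\sqcup\Gamma_-).$$
Below $R$ denotes either of these rings. For $R=R_1$ all statements about $\Gamma_-$ are vacuous.

\begin{pr}\label{psimple}
1. If $u$ and $v$ lie in different components of the quiver then $\tor_*^R(S_u,S'_v)=0$ and $\ext^*_R(S_u,S_v)=0$. The $\ext$-groups between $S'_u$ and $S'_v$ vanish as well.

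2. If $u,v\in\Gamma_+$ then $\tor_n^R(S_u,S'_v)\neq0$ if and only if $v\ge u$ and $n\in\{v-u,\,v-u+1\}$.

3. If $v\in\Gamma_+$ then $\pd S'_v=v+1$ and $\pd S_v=\infty$. If $v\in\Gamma_-$ then $\pd S_v=v+1$ and $\pd S'_v=\infty$.
\end{pr}
\begin{proof}
By Theorem \ref{tring}(4) and its left-handed version, all the groups in assertions 1 and 2 can be computed over $\rh$.

1. The ring $\rh$ is the product of the rings attached to the two components.

2. For $m\in\Gamma_+$ we have $e_m\rh=Oe_m\oplus O\alpha_m$. Left multiplication by $\alpha_m$ is a map $e_{m+1}\rh\to e_m\rh$ with kernel $O\alpha_{m+1}$ and image $O\alpha_m$. Hence
\begin{equation}\label{eres}
\cdots\to e_{u+2}\rh\stackrel{\alpha_{u+1}}{\longrightarrow}e_{u+1}\rh\stackrel{\alpha_u}{\longrightarrow}e_u\rh
\end{equation}
is a projective resolution of $e_u\rh/O\alpha_u\cong O$. The central element $z$ acts injectively on this module, with cokernel $S_u$. So the cone of the multiplication by $z$ on (\ref{eres}) is a projective resolution of $S_u$. Its term in degree $0$ is $e_u\rh$, and its term in degree $n\ge1$ is $e_{u+n}\rh\oplus e_{u+n-1}\rh$.

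After tensoring with $S'_v$ all the differentials vanish. Moreover, $e_m\rh\otimes_{\rh}S'_v=e_mS'_v$ is non-zero exactly for $m=v$. The assertion follows.

3. Let $v\in\Gamma_+$. Since $\tor_n^R(S_v,S'_{v+n})\neq0$ for all $n\ge 0$, we have $\pd S_v=\infty$.

On the other hand, $\tor^R_{v+2}(S_u,S'_v)=0$ for every vertex $u$. By Theorem \ref{tring}(1,2), each cyclic right module is either isomorphic to $R$ or has a finite filtration with factors $S_u$. So Lemma \ref{ltest}(2), applied to $R^{op}$, gives $\pd S'_v\le v+1$. Equality holds since $\tor_{v+1}^R(S_0,S'_v)\neq0$.

For $v\in\Gamma_-$ one interchanges left and right in this argument and in the proof of assertion 2.
\end{proof}

\subsection{The main theorem}\label{smain}

\begin{theo}\label{tmain}
For any field $k$, the $k$-algebras $R_1$ and $R_2$ are left and right noetherian domains of Krull dimension one with the following properties.

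1. $R_1$ is left regular and is not right regular.

2. $R_2$ is neither left nor right regular.

3. For $R=R_1$ and for $R=R_2$, the category $\perf(R)$ has a bounded $t$-structure whose heart contains $R$.

Consequently, Questions 1 and 2 have negative answers.
\end{theo}
\begin{proof}
The first statement is Theorem \ref{tring}(1). That theorem also implies that each finitely generated left or right $R$-module has a finite filtration whose factors are simple or isomorphic to $R$. So assertions 1 and 2 follow from Proposition \ref{psimple}(3).

For $R_1$ assertion 3 is now immediate. Indeed, $\perf(R_1^{op})\cong D^b(\fgm R_1^{op})$ has the standard bounded $t$-structure, and the duality $(-)^*$ transports it to $\perf(R_1)$. For $R_2$ we will combine the standard $t$-structure over $\Gamma_-$ with the dual one over $\Gamma_+$. We put $\cu=\perf(R)$; the argument below applies to both rings.

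{\it Step 1: the definition of $t$.} Let $\ca$ be the class of finite length right modules with composition factors $S_v$ for $v\in\Gamma_-$. Let $\cb$ be the class of finite length left modules with composition factors $S'_v$ for $v\in\Gamma_+$. All these modules are perfect by Proposition \ref{psimple}(3). So
$$\cg=\{R\}\cup\ca\cup\{N^*:\ N\in\cb\}$$
is a class of objects of $\cu$. We define $\cu_{t\ge0}$ and $\cu_{t\le0}$ as the extension-closures of $\cup_{i\ge0}\cg[i]$ and of $\cup_{i\le0}\cg[i]$, respectively. The axioms concerning shifts are clear.

{\it Step 2: orthogonality.} It suffices to check that $Y\perp Y'[i]$ for $Y,Y'\in\cg$ and $i<0$. This is clear if both objects are modules. By duality, it is also clear if both are duals of left modules. The object $R$ is of both types.

It remains to treat $M\in\ca$ and $N^*$ for $N\in\cb$. The homology of $N^*$ is concentrated in degrees $\le0$; hence $M\perp N^*[i]$ for $i<0$. In the other direction, $\cu(N^*,M[i])\cong\tor^R_{-i}(M,N)$, and this group is zero by Proposition \ref{psimple}(1).

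{\it Step 3: decompositions of torsion complexes.} Let $T\in\obj\cu$ satisfy $T\otimes_RQ=0$. We prove that $T\in\cu_{t\ge1}*\cu_{t\le0}$.

The homology of $T$ is finitely generated and torsion; so it has finite length. By Proposition \ref{psimple}(1), the triangulated subcategories of $D(R)$ generated by $\{S_v\}_{v\in\Gamma_+}$ and by $\{S_v\}_{v\in\Gamma_-}$ are orthogonal to each other in both directions. Hence $T\cong T_+\oplus T_-$ with $T_\pm$ in these subcategories. Both summands are perfect.

The homology modules of $T_-$ belong to $\ca$. So its canonical truncation triangle shows that $T_-\in\cu_{t\ge1}*\cu_{t\le0}$.

Next consider the perfect complex of left modules $L=T_+^*$. It satisfies $Q\otimes_RL=0$; so it decomposes as $L_+\oplus L_-$ in the same way. For $v\in\Gamma_-$ we have
$$S_v\otimes_R^LL\cong\rhom_R(T_+,S_v)=0.$$
If $L_-$ were non-zero, its lowest homology module would have a quotient $S'_v$ with $v\in\Gamma_-$. Since $S_v\otimes_RS'_v\neq0$, this would give $S_v\otimes^L_RL_-\neq0$. Hence $L_-=0$, and the homology modules of $L$ belong to $\cb$.

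Thus the canonical truncation triangle $\tau_{\ge0}L\to L\to\tau_{\le-1}L$ consists of perfect complexes. Its dual is a triangle
$$(\tau_{\le-1}L)^*\to T_+\to(\tau_{\ge0}L)^*.$$
Since $(N[i])^*\cong N^*[-i]$, the first term lies in $\cu_{t\ge1}$ and the third one lies in $\cu_{t\le0}$. Adding the triangles for $T_+$ and $T_-$ we obtain the claim.

{\it Step 4: decompositions in general.} Let $C\in\obj\cu$. For each $i\ge1$ choose elements of $H_i(C)$ that give a $Q$-basis of $H_i(C)\otimes_RQ$. They define a morphism $P\to C$, where $P$ is a finite sum of objects $R[i]$ with $i\ge1$. For its cone $C'$, the homology of $C'\otimes_RQ$ is concentrated in degrees $\le0$.

Hence the homology of $Q\otimes_RC'^*$ is concentrated in degrees $\ge0$. Choosing bases of it in the same way and dualizing, we obtain a morphism $C'\to P'$ that becomes invertible over $Q$, where $P'$ is a finite sum of objects $R[i]$ with $i\le0$. Its fibre $T$ satisfies $T\otimes_RQ=0$. By Step 3,
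$$C\in\{P\}*\{T\}*\{P'\}\subset\cu_{t\ge1}*\cu_{t\ge1}*\cu_{t\le0}*\cu_{t\le0}=\cu_{t\ge1}*\cu_{t\le0}.$$

Thus $t$ is a $t$-structure, and its heart contains $\cg$. Steps 3 and 4 also show that each object of $\cu$ is obtained from finitely many shifts of elements of $\cg$ by extensions. Hence $t$ is bounded.

Lastly, $\perf(R)$ is essentially small and is classically generated by $R$, whereas its singularity category is non-zero by assertions 1 and 2.
\end{proof}

\begin{rema}
1. The heart of $t$ contains the objects $(S'_v)^*$ for $v\in\Gamma_+$. Such an object lies in $\cu_{[-v-1,0]}$ and does not lie in $\cu_{w\ge-v}$. This is the failure of uniformity required by Remark \ref{rlarge}(2). By Corollary \ref{clarge}(2), the category $K^b(\Prj R)$ has no bounded $t$-structure for either of our rings.

2. The one-sided behaviour of resolutions for the radical square zero algebra of $\Gamma_+$ is well known. That algebra has infinitely many orthogonal idempotents; the role of \S\ref{srings} is to reproduce its behaviour in a noetherian ring. Using the standard $t$-structure at some points and the dual one at others is modelled on perverse coherent sheaves \cite{ab}.

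3. The division ring of fractions of our rings is the free field. So the examples say nothing about commutative rings or about algebras that are finite over their centres.
\end{rema}

\subsection{The singularity category of $R_1$}\label{ssing}

The converse Hurewicz theorem of \cite{bkw} holds only up to acyclic spectra. The next statement is similar: bounded complexes over $R_1$ are perfect up to objects that have no non-zero morphisms into perfect complexes.

\begin{pr}\label{psing}
Let $R=R_1$, and let $\underline{N}\subset D^b(\fgm R)$ be the triangulated subcategory generated by $S_0$.

1. $\obj\underline{N}\perp\obj\perf(R)$, and each object of $D^b(\fgm R)$ belongs to $\obj\underline{N}*\obj\perf(R)$. Hence $\underline{N}$ is equivalent to the singularity category of $R$.

2. Each finitely generated right $R$-module of finite projective dimension has projective dimension at most $1$.
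\end{pr}
\begin{proof}
1. We have $\rhom_R(S_0,A/Q)=0$, since $S_0$ is torsion and $A/Q$ is a $Q$-module. So Theorem \ref{tring}(3,4) gives $\ext^*_R(S_0,R)\cong\ext^*_{\rh}(S_0,\rh)$. The dual of (\ref{eres}) for $u=0$ is the complex $\rh e_0\to\rh e_1\to\cdots$ of right multiplications by the $\alpha_m$. Here $\rh e_0=Oe_0$ and $\rh e_m=Oe_m\oplus O\alpha_{m-1}$ for $m\ge1$; so this complex is acyclic. Hence the cone of $z$ on it is acyclic too, and the orthogonality follows.

By orthogonality, the class $\obj\underline{N}*\obj\perf(R)$ is closed under extensions and shifts. It contains $R$ and $S_0$. Next, there are exact sequences
$$0\to S_{m+1}\to e_m\rh/ze_m\rh\to S_m\to0.$$
The middle term is finitely generated over $R$. It has flat dimension at most $1$, since $e_m\rh$ is flat over $R$; so it is perfect. By induction our class contains all $S_m$, and hence all objects of $D^b(\fgm R)$. The last statement is the standard consequence of a semi-orthogonal decomposition.

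2. Suppose that $2\le\pd M=n<\infty$. By Lemma \ref{ltest}(2), $\tor_n^R(M,S'_v)\neq0$ for some $v$. The module $S'_v$ embeds into the left module $\rh e_{v+1}/z\rh e_{v+1}$, whose flat dimension over $R$ is at most $1$. Since the functor $\tor_n^R(M,-)$ is left exact, we obtain a contradiction.
\end{proof}

\begin{rema}
Thus the finitistic dimension of $R_1$ is finite on the side where $R_1$ is singular. So the hypothesis on the opposite ring in Corollary 1.9(1) of \cite{bcmpz} can be neither dropped nor moved to the ring itself, even for noetherian domains.
\end{rema}

\end{document}
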